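# Cooling of Dark-Matter Admixed Neutron Stars with Arbitrary Equation of State: a Minimum Dark Mass and a Maximum Particle Mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how strongly the gravity of dark matter (DM) can accelerate the cooling of a neutron star (NS), without choosing an equation of state (EOS) for either component. We derive an exact relativistic lower bound on the dark mass $M_d$ needed to open a direct Urca kernel of given radius, and show that compact dark cores saturate it. We then prove that the radius, heat capacity and slow luminosity change only at relative order $M_d/R$, even when the dark core is relativistic. For an isothermal star below the direct Urca threshold, the cooling time is therefore shortened by a factor of at most $1+(M_d/M_*)^3$, up to terms of order $M_d/R$, with $M_*$ given explicitly. This cubic law is attained. For standard luminosities and a central chemical potential 10% below threshold, $M_*\simeq10^{-3}M_\odot$. For free fermions of mass $m_\chi$ the cubic term is then at most $(24\ {\rm GeV}/m_\chi)^6$. A light, very cold NS would thus place an upper limit on the mass of such particles, contrary to the earlier suggestion that it would signal heavy WIMPs.

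## 1 Introduction

The surface temperatures of neutron stars probe matter at several times nuclear density. Above a threshold density the direct Urca process is allowed, and its emissivity exceeds that of the modified Urca process by many orders of magnitude [1]. Even a small central kernel above this threshold changes the cooling history [2, 3, 4].

Dark matter that does not annihilate can reside inside a NS, and its gravity compresses the baryons. Bhat and Paul [5] computed the resulting cooling curves for Higgs-portal fermions of 50–500 GeV with a Fermi momentum that is constant throughout the star. They found that cooling becomes faster as the particle mass grows, and proposed that a very cold star of low mass would indicate heavy WIMPs. Ref. [6] studied thermal relaxation in the same model. A constant Fermi momentum is, however, not an equilibrium distribution [7].

Later simulations treated the DM as a second fluid. Ávila et al. [8] and Giangrandi et al. [9] showed that a dark core lowers the stellar mass at which direct Urca starts, and Ref. [8] noted that heavier particles need a smaller dark fraction to do so. Zhou et al. [10] covered all dark fractions for GeV-scale fermions and associated very light, fast-cooling stars with the heavier particles in their scan. A related shift of the threshold was found for mirror DM [11].

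On the structural side, Leung, Chu and Lin [12] observed numerically that the radius responds linearly to a small dark mass. Gresham and Zurek [13] found that a core of heavy fermions changes the baryon density locally while leaving the global properties almost intact. Local compression by compact dark cores has also been studied in ordinary stars [14].

These cooling studies are numerical and use particular EOSs. To our knowledge, none determines the least dark mass that can cause fast cooling, or whether the trend with particle mass continues. We answer both questions analytically, for fluid or collisionless DM in a core or a halo. A heavier particle makes a deep potential well with less total mass, but the well is also narrower, and eventually the kernel is too small to matter. Our main results are Eqs. (10), (25) and (29).

Section 2 derives the structure of the admixed star. Section 3 treats fermionic DM and the Higgs portal, and Section 4 bounds the cooling time. Section 5 shows that the bound is attained and evaluates it, and Section 6 concludes. We set $G=c=\hbar=k_B=1$.

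## 2 Equation of State Model

Cold $\beta$-equilibrated matter, including leptons, has baryon chemical potential $\mu$, equal to $\mu_s$ at zero pressure. We regard its energy density $\epsilon$ and pressure $P$ as functions of $H=\ln(\mu/\mu_s)$. They vanish for $H<0$ and obey $dP/dH=\epsilon+P$. We require $\epsilon(H)$ to be finite and non-decreasing. It may have jumps, so hyperons and first-order transitions are allowed.

The DM has energy density $\epsilon_d$, radial pressure $P_d$ and tangential pressure $P_\perp$. It acts on the baryons through gravity. With the metric
$$ds^2=-e^{2\Phi}dt^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$$
and $m=m_b+m_d$, the structure equations are
$$m_b'=4\pi r^2\epsilon,\qquad m_d'=4\pi r^2\epsilon_d,\qquad \Phi'=-H'=\frac{m+4\pi r^3(P+P_d)}{r(r-2m)},\tag{1}$$
$$P_d'=-(\epsilon_d+P_d)\Phi'+\frac{2(P_\perp-P_d)}{r}.\tag{2}$$
We write $M=m(\infty)$ and $M_d=m_d(\infty)$. The potential generated by the DM alone is
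$$\phi(r)=-\int_r^\infty\frac{m_d+4\pi s^3P_d}{s(s-2m_d)}\,ds,\qquad \zeta=e^{\phi}.\tag{3}$$

We consider regular stars with three properties.

* **(A1)** $\epsilon_d$, $P_d$ and $P_\perp$ are non-negative and vanish beyond some finite radius.
* **(A2)** The star has no light ring, so $r\Phi'\le1$. By Eq. (1), this implies $r-2m\ge r/3$.
* **(A3)** The depth of the dark potential is limited by $1/\zeta(0)\le Z$.

We shall see that $Z=1.5$ covers all stable cores of heavy free fermions.

### 2.1 Effect of Dark Matter on the Chemical Potential

We separate the dark potential by writing $H=\psi-\phi$. Equations (1) and (3) give exactly
$$-\psi'=\Phi'-\phi'=\frac{m_b+4\pi r^3P+2m_b\,r\phi'}{r(r-2m)}\ \ge0.\tag{4}$$
We define the *ambient* chemical potential by
$$\mu_a=\mu_se^{\psi(0)}=\mu(0)\,\zeta(0).\tag{5}$$
Since $\psi$ decreases outwards, $\mu(r)\le\mu_a/\zeta(r)\le Z\mu_a$. Let $\bar\epsilon$ and $\bar P$ be the values of $\epsilon$ and $P$ at $Z\mu_a$.

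We first show that no distribution of DM makes a deeper potential than a point mass. This adapts the standard Tolman–Komar mass argument to DM that also feels the gravity of the baryons. Put $N=(1-2m_d/r)^{1/2}$. Then
$$(\zeta/N)'=4\pi r(\epsilon_d+P_d)\,\zeta/N^3\ge0,$$
so $\zeta\le N$, as for a single fluid [15]. The function
$$\mathcal K=r^2N\zeta'=(m_d+4\pi r^3P_d)\,\zeta/N$$
satisfies, by Eq. (2),
$$\mathcal K'=4\pi r^2\frac{\zeta}{N}\Big[(\epsilon_d+P_d)(1+r\psi')+2P_\perp\Big].\tag{6}$$
The bracket is non-negative because $-r\psi'\le r\Phi'\le1$. Hence $\mathcal K\le\mathcal K(\infty)=M_d$, and for $r>2M_d$,
$$\zeta'\le \frac{M_d}{r^2(1-2M_d/r)^{1/2}}.$$
Integrating from $r$ to infinity gives
$$\zeta^2\ge1-\frac{2M_d}{r},\tag{7}$$
with equality outside the DM. For $r\le 2M_d$ this inequality is trivial.

It also follows that $\phi'\le M_d/[r(r-2M_d)]$ for $r>2M_d$. We use this for $r\ge3M_d$, and $\phi'\le\Phi'\le1/r$ for $r<3M_d$. Thus at all radii
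$$0\le\phi'\le\frac{3M_d}{r^2},\qquad 0\le-\phi\le\frac{3M_d}{r}.\tag{8}$$

Now let $\mu_U$ be the threshold of a fast neutrino process, with energy density $\epsilon_U$ and pressure $P_U$. The kernel $\mu>\mu_U$ is a ball, of radius $r_U$. Define
$$u=\frac{\mu_a}{\mu_U},\qquad \ell^{-2}=\frac{2\pi}{3}(\epsilon_U+3P_U).$$
Inside the kernel $\epsilon_U\le\epsilon\le\bar\epsilon$ and $P_U\le P\le\bar P$. Using $r/3\le r-2m\le r$ and $0\le r\phi'\le1$ in Eq. (4), we find
$$\frac{2r}{\ell^2}\le-\psi'\le12\pi(\bar\epsilon+\bar P)\,r.\tag{9}$$
At the edge of the kernel, $\zeta(r_U)=u\,e^{\psi(r_U)-\psi(0)}$. Equations (7) and (9) therefore give
$$\boxed{\,M_d\ \ge\ \frac{r_U}{2}\Big[1-u^2e^{-2r_U^2/\ell^2}\Big].}\tag{10}$$
This is exact. It needs only (A1) and (A2), and it holds for any dark fraction.

If all the DM lies inside the kernel, Eq. (7) is an equality at $r_U$, and we also have
$$M_d\le\frac{r_U}{2}\Big[1-u^2e^{-12\pi(\bar\epsilon+\bar P)r_U^2}\Big].\tag{11}$$
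For $u<1$ we conclude that
$$r_U\le r_*\equiv\frac{2M_d}{1-u^2}.\tag{12}$$
Every dark core contained in the kernel attains this limit, with relative error at most $12\pi(\bar\epsilon+\bar P)r_*^2/(1-u^2)$.

### 2.2 Effect of Dark Matter on the Global Structure

It remains to relate $\mu_a$ to the mass of the star. An ordinary expansion in the dark density does not do this, because $\phi$ can be of order unity however small $M_d$ is.

Let $\mathcal M(\mu_c)$ be the mass of the DM-free star with central chemical potential $\mu_c$. Fix a closed interval $I$ on a stable branch such that the radii are bounded, the slope of $\mathcal M$ has a positive lower bound, and $\epsilon(H)$ is Lipschitz in a neighbourhood of $I$. The last condition says that the sound speed does not vanish at the centre. Suppose that $\mu_a\in I$ and $M\in\mathcal M(I)$.

Let $R$ be the baryonic radius, $g_s$ the surface gravity, and $V(y)$ the proper volume in which $H>y\ge0$. Put $\eta=M_d/R$. The symbols $O(\cdot)$ and $\lesssim$ in this subsection involve constants that depend on the nuclear EOS, $I$ and $Z$, *but not otherwise on the DM*.

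We prove that, for sufficiently small $\eta$,
$$M=\mathcal M(\mu_a)+O(M_d).\tag{13}$$
Moreover, in comparison with the DM-free star of the same mass (subscript 0),
$$\frac{\mu_a}{\mu_c},\ \ \frac{R}{R_0},\ \ \frac{g_s}{g_{s0}},\ \ \frac{e^{\Phi(R)}}{e^{\Phi_0(R_0)}}=1+O(\eta),\qquad \sup_y|V(y)-V_0(y)|\lesssim\eta R^3.\tag{14}$$

Take twice the largest radius on $I$ as the unit of length. We first compare with an arbitrary DM-free star in $I$, with profiles $H_0$, $m_0$ and $P_0$. Its mean density does not increase outwards, so $-H_0'\ge c_0r$ for $r\le1$, with $c_0>0$. It also obeys $r-2m_0\ge r/9$ [15]. Define
$$D(r)=\sup_{s\le r}|\psi(s)-H_0(s)|,\qquad \delta=D(0)+M_d.$$
By Eq. (8), $|H-H_0|\le D+3M_d/r$. All values of $H$ lie below the fixed number $\bar H=\ln(Z\max I/\mu_s)$, so we may replace $\epsilon$ by the constant $\epsilon(\bar H)$ above it.

*Step 1: the enclosed mass.* Choose a fixed $r_1$ so small that $H_0(s)$ stays a fixed distance inside the Lipschitz neighbourhood for $s\le r_1$. There $|\epsilon(H)-\epsilon(H_0)|\lesssim|H-H_0|$. This follows from the Lipschitz property when $|H-H_0|$ is small, and from the boundedness of $\epsilon$ otherwise. This region contributes $\lesssim r^3D+r^2M_d$ to $|m_b-m_0|$.

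For $r>r_1$, put $d=D(r)+3M_d/r_1$. Using the monotonicity of $\epsilon$ and changing variable to $y=H_0(s)$,
$$\int_{r_1}^r|\epsilon(H)-\epsilon(H_0)|\,ds\le\frac1{c_0r_1}\int_{-\infty}^{\infty}\big[\epsilon(y+d)-\epsilon(y-d)\big]dy=\frac{2d\,\epsilon(\bar H)}{c_0r_1}.$$
Density jumps are thus harmless, and for all $r\le1$,
$$|m_b-m_0|\lesssim r^2\,[D(r)+M_d].\tag{15}$$

*Step 2: the chemical potential.* Subtract the DM-free equation from Eq. (4). Both denominators are $\gtrsim r^2$, and $m_b,m_0\lesssim r^3$. Hence
$$|\psi'-H_0'|\lesssim\frac{|m_b-m_0|}{r^2}+r|P-P_0|+|m-m_0|+r^2\phi'\lesssim D+M_d.\tag{16}$$
The last step uses Eqs. (8) and (15), $m_d\le M_d$, and the Lipschitz continuity of $P(H)$. Gronwall's inequality gives $D(1)\lesssim\delta$.

For small $\delta$ it follows that $H(1)<0$, so all baryons lie inside $r=1$. Equation (15) then shows that the total masses differ by $O(\delta)$. For $r\ge1$, Eq. (4) gives $|\psi'-H_0'|\lesssim\delta/r^2$. Since $\Phi(R)=\psi(\infty)$, the surface redshifts also differ by $O(\delta)$.

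*Step 3: the volumes.* Let $r$ and $r_0$ be the radii of the balls $H>y$ and $H_0>y$, taken as zero for an empty ball. If $r>r_0$, then $H_0(r_0)\le y=H(r)$, so
$$\tfrac12c_0(r^2-r_0^2)\le H_0(r_0)-H_0(r)\le H(r)-H_0(r)\lesssim\delta/r.$$
If $r<r_0$, then $H_0(r_0)=y\ge H(r)\ge\psi(r)$, so
$$\tfrac12c_0(r_0^2-r^2)\le H_0(r)-\psi(r)\lesssim\delta.$$
In both cases $|r^3-r_0^3|\lesssim\delta$. At radius $s$, the factors $(1-2m/s)^{-1/2}$ of the two stars differ by $O(\delta/s)$, which is integrable. Therefore $|V(y)-V_0(y)|\lesssim\delta$, uniformly in $y$.

The case $y=0$ gives $|R-R_0|\lesssim\delta$. Equations (8), (15) and (16) then give the same estimate for $g_s=\Phi'(1-2m/r)^{1/2}|_{r=R}$.

*Step 4: the comparison star.* Choosing $\mu_c=\mu_a$ makes $\delta=M_d$ and proves Eq. (13). Next choose $\mu_c$ so that $\mathcal M(\mu_c)=M$. Equation (13) and the lower bound on the slope give $\delta\lesssim M_d$, which proves Eq. (14).

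Two Newtonian stars with a central point mass illustrate the size of the constants. For $\epsilon=\kappa^2H/4\pi$, the solution is
$$H=\psi(0)\frac{\sin\kappa r}{\kappa r}+M_d\frac{\cos\kappa r}{r},$$
and $M=\mathcal M(\mu_a)-M_d+O(M_d^2)$. For constant density, $H=\psi(0)-2\pi\epsilon r^2/3+M_d/r$, and $M=\mathcal M(\mu_a)+4M_d+O(M_d^2)$.

## 3 Fermionic Dark Matter and Direct Detection

Ref. [5] adopts a DM–Higgs coupling $y_\chi=0.01$ on the basis of direct detection, and stronger limits can only lower it. The nucleon–Higgs coupling is $fM_n/v$, with $f\simeq0.3$ and $v=246$ GeV.

At baryon densities $n_b\le2\ {\rm fm}^{-3}$, the nucleons shift the DM mass by only $y_\chi fM_nn_b/(vM_h^2)\lesssim10^{-11}$ GeV. This cannot balance gravitational energy differences of order $0.1\,m_\chi$. The DM therefore settles with $\mu_\chi e^\Phi$ constant [7], and heavy particles form a small core.

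When the maximum mass of a pure dark star is far below $M_\odot$, the baryons have a negligible effect on the structure and stability limit of this core [13]. Equation (4) shows why: for a relativistic core, $\psi'/\phi'$ is of order $\bar\epsilon/\epsilon_d\sim({\rm GeV}/m_\chi)^4$. We may therefore use the Oppenheimer–Volkoff results for free spin-1/2 fermions [16, 17, 13]. Stable cores, of radius $R_d$, obey
$$M_d\le0.384\frac{M_{\rm Pl}^3}{m_\chi^2}=0.925\ {\rm km}\left(\frac{\rm GeV}{m_\chi}\right)^2,\qquad \frac{M_d}{R_d}\le0.115,\qquad k_F(0)\le0.84\,m_\chi.\tag{17}$$
At 200 GeV this allows $1.6\times10^{-5}M_\odot$, about $10^4$ times less than the benchmark dark mass of Ref. [5].

These cores satisfy our assumptions. First,
$$\frac1{\zeta(0)}=\left[\frac{1+k_F(0)^2/m_\chi^2}{1-2M_d/R_d}\right]^{1/2}<1.5.$$
Second, $P_d<\epsilon_d/10$ and $\epsilon_d$ decreases outwards, so $4\pi r^3P_d\le0.3\,m_d$. With $N\ge\zeta\ge1/Z$ this gives $r\phi'\le1.3\,(Z^2-1)/2<0.82$. The core therefore has no light ring.

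The portal is a small correction inside the core as well. The mean Higgs field is at most $y_\chi k_F^3/(3\pi^2M_h^2)$, which is 1.6 GeV at $m_\chi=500$ GeV and scales as $m_\chi^3$. It changes $m_\chi$ by at most about $3\times10^{-5}$ of its value, and the nucleon mass by less than 2 MeV. We neglect these shifts.

## 4 Cooling Mechanism of Neutron Stars

After thermal relaxation the redshifted interior temperature is uniform [3, 4]. The local temperature is then $T=\theta e^H$, where $\theta$ is the temperature at the base of the envelope. As in Refs. [5, 8], the DM neither heats the star nor radiates. We also neglect its heat capacity. The energy balance is
$$C\frac{d\theta}{dt}=-e^{\Phi(R)}\,(L_s+L_f),\tag{18}$$
with
$$C=\int c_v\,dV,\qquad L_s=\int Q_se^{-2H}dV+4\pi R^2\sigma T_e^4,\qquad L_f=\int w\,dV.\tag{19}$$
Here $Q_s$ is the emissivity of all slow processes, including pair breaking. The fast emissivity $Q_f$ enters through $w=Q_fe^{-2H}$ and vanishes for $\mu<\mu_U$. The envelope relation makes $T_e^4/g_s$ a function of $\theta$ alone [18].

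Let $C_0$ and $L_0$ be the values of $C$ and $L_s$ for the DM-free star of the same mass. We need one regularity condition.

* **(A4)** At each temperature considered, regard $c_v$ and $Q_se^{-2H}$ as functions of $H\in[0,\bar H]$. Their supremum plus total variation is at most $BC_0/R^3$ and $BL_0/R^3$, respectively, for a fixed $B$.

This allows density-dependent pairing gaps and jumps at critical temperatures. From now on the constants in $O(\eta)$ also depend on $B$. They do not depend on the fast emissivity.

For any function $F$ of bounded variation,
$$\int F(H)\,dV=F(0)V(0)+\int V(y)\,dF(y).$$
Equation (14) and (A4) therefore give $C=C_0[1+O(\eta)]$ and $L_s=L_0[1+O(\eta)]$, uniformly in $\theta$. The time taken to cool from $\theta_i$ to $\theta$ is
$$t(\theta)=[1+O(\eta)]\,e^{-\Phi_0(R_0)}\int_\theta^{\theta_i}\frac{C_0\,d\theta'}{L_0+L_f}.\tag{20}$$
To this accuracy, the whole effect of the DM is to add the sink $L_f$ to the DM-free star.

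We now take a star below threshold, with $\mu_c<\mu_U$ and $u<1$. We also assume $\eta\le(1-u^2)^3$; stars closer to threshold are covered in Section 5.3. We bound the fast emissivity by
$$w\le w_U(\theta)\,(\mu/\mu_U)^k\qquad(\mu\ge\mu_U),\tag{21}$$
with $k\ge0$. For direct Urca, $Q_f\propto m_n^*m_p^*\mu_eT^6$ [1]. This gives $k=5$ if the effective masses are constant and $\mu_e\propto\mu$.

Let $\zeta_-^2=\max\{Z^{-2},\,1-2M_d/r\}$. Section 2.1 gives $\mu/\mu_U\le u/\zeta_-$ and $N\ge\zeta_-$. The volume element is bounded by
$$\left(1-\frac{2m}{r}\right)^{-1/2}=\frac1N\left(1+\frac{2m_b}{r-2m}\right)^{1/2}\le\frac{1+4\pi\bar\epsilon r^2}{\zeta_-}.$$
Integrating out to $r_*\ge r_U$, we obtain
$$L_f\le(1+4\pi\bar\epsilon r_*^2)\,J\,\frac{4\pi}{3}r_*^3\,w_U(\theta),\tag{22}$$
where
$$J=3u^k\int_0^1x^2\left[\max\Big\{Z^{-2},\,1-\frac{1-u^2}{x}\Big\}\right]^{-(k+1)/2}dx.\tag{23}$$
The factor $J$ is at most $u^kZ^{k+1}$ and tends to 1 as $u\to1$. The first factor in Eq. (22) is $1+O(\eta)$.

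Define the critical kernel radius $a$ and the critical dark mass $M_*$ by
$$\frac{4\pi}{3}a^3=\inf_\theta\frac{L_0(\theta)}{w_U(\theta)},\qquad M_*=\frac{a\,(1-u^2)}{2J^{1/3}}.\tag{24}$$
Equation (22) then says that $0\le L_f/L_0\le[1+O(\eta)](M_d/M_*)^3$ at every temperature.

Let $A(\theta)=t_0(\theta)/t(\theta)$ be the factor by which DM shortens the cooling time, at equal total mass. Equation (20) gives
$$\boxed{\,1-K\eta\ \le\ A(\theta)\ \le\ (1+K\eta)\left[1+\left(\frac{M_d}{M_*}\right)^3\right],}\tag{25}$$
where $K$ depends only on the nuclear EOS, $I$, $Z$ and $B$. By Eq. (14), $u$ equals $\mu_c/\mu_U$ up to $O(\eta)$. The observed photon luminosities at equal $\theta$ also agree up to $O(\eta)$, so $A$ is the horizontal shift of the cooling curve.

If there is no fast threshold below $Z\mu_a$, then $L_f=0$ and $A=1+O(\eta)$.

## 5 Calculations and Results

All numbers in this section come from closed formulas. Terms of relative order $\eta$ are dropped unless shown.

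### 5.1 The minimum dark mass

To test the sharpness of Eq. (25), we use the usual power laws for unpaired matter [4],
$$C_0=\gamma\theta,\qquad L_0=\alpha\theta^8+\beta\theta^2,\qquad w_U=w_0\theta^6,\tag{26}$$
with $\theta_i\gg\theta$. Minimizing in Eq. (24) gives
$$\frac{4\pi}{3}a^3=\frac{3}{2^{2/3}}\,\frac{\alpha^{2/3}\beta^{1/3}}{w_0}.$$

Suppose that $w\ge w_U$ in the kernel, and that the kernel contains the dark core. Then $r_U=r_*$ by Eq. (11), and $L_f\ge\frac{4\pi}{3}r_*^3w_0\theta^6$. Apart from a common redshift factor,
$$t_0=\frac{\gamma}{6\beta}\ln\left(1+\frac{\beta}{\alpha\theta^6}\right),\qquad t\le\frac{3\gamma}{16\pi r_*^3w_0\theta^4}.$$
Evaluating the ratio at $\theta^6=\beta/\alpha$ yields
$$\max_\theta A\ \ge\ 2^{1/3}\ln2\left(\frac{r_*}{a}\right)^3\simeq\frac{0.87}{J}\left(\frac{M_d}{M_*}\right)^3.\tag{27}$$
The cubic law is therefore attained. At large $A$, the dark mass that is necessary and the dark mass that is sufficient differ by a factor of at most $(J/0.87)^{1/3}$.

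For illustration we take round values typical of unpaired matter with an iron envelope [3, 4]. With $\theta_8=\theta/10^8$ K, they are
$$L_0=(10^{32}\theta_8^8+10^{33}\theta_8^2)\ {\rm erg\,s^{-1}},\qquad w_U=10^{22}\theta_8^6\ {\rm erg\,cm^{-3}s^{-1}}.$$
These give $a=21$ m. For $u=0.9$, $Z=1.5$ and $k=5$, the integral in Eq. (23) is elementary and gives $J=1.81$. Hence
$$M_*=1.66\ {\rm m}=1.1\times10^{-3}M_\odot.$$
No smaller dark mass with $Z\le1.5$ can halve the cooling time of this star. The sharpness factor is 1.28.

### 5.2 The maximum particle mass

Combining Eqs. (17) and (25) gives, for heavy free fermions,
$$A\le1+\left(\frac{m_*}{m_\chi}\right)^6,\qquad m_*\simeq24\ {\rm GeV}\left(\frac{21\ {\rm m}}{a}\right)^{1/2}\left(\frac{0.19}{1-u^2}\right)^{1/2}\left(\frac{J}{1.81}\right)^{1/6}.\tag{28}$$
Table 1 lists the limits for five particle masses.

| $m_\chi$ (GeV) | largest $M_d/M_\odot$ | $r_*$ (m) | $(m_*/m_\chi)^6$ | $\eta$ |
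|---|---|---|---|---|
| 15 | $2.8\times10^{-3}$ | 43 | 15 | $3\times10^{-4}$ |
| 25 | $1.0\times10^{-3}$ | 16 | 0.70 | $1\times10^{-4}$ |
| 50 | $2.5\times10^{-4}$ | 3.9 | $1.1\times10^{-2}$ | $3\times10^{-5}$ |
| 200 | $1.6\times10^{-5}$ | 0.24 | $3\times10^{-6}$ | $2\times10^{-6}$ |
| 500 | $2.5\times10^{-6}$ | 0.039 | $1\times10^{-8}$ | $3\times10^{-7}$ |

*Table 1: Limits for the heaviest stable dark core, with $u=0.9$, $R=12$ km and the luminosities of Section 5.1. In the last two rows the omitted $O(\eta)$ term can exceed the kernel term.*

At the surface of the heaviest core, $\mu=1.14\,\mu_a$. For $u=0.9$ this core lies inside the kernel, so Eq. (27) applies. Fermions of 15 GeV can therefore shorten the cooling time by a factor of at least 7, whereas the kernel of a 50 GeV core shortens it by at most about 1%.

The scale $m_*$ depends weakly on the microphysics, since $m_*\propto w_0^{1/6}\alpha^{-1/9}\beta^{-1/18}$. Suppressing the slow neutrino luminosity a hundredfold, as pairing might, raises it only to 39 GeV.

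Now consider a star that is as cold at $10^3$ yr as a slow cooler is at $5\times10^5$ yr. This means $A=500$. For the same parameters, a gravitational DM explanation requires
$$M_d\gtrsim9\times10^{-3}M_\odot,\qquad m_\chi\lesssim8\ {\rm GeV}.$$
A lighter star has smaller $u$ and hence a smaller limiting radius $r_*$. A very cold star of low mass thus cannot be attributed to free fermions in the 50–500 GeV range of Ref. [5].

### 5.3 The threshold mass for fast cooling

A kernel matters for cooling once its radius is comparable to $a$. We therefore define $M_{\rm th}$ as the least total mass for which $r_U\ge a$, at given $M_d<a/2$.

If $r_U\ge a$, Eq. (10) implies $\mu_a\ge\mu_U(1-2M_d/a)^{1/2}$. Provided these chemical potentials lie in $I$, Eq. (13) gives
$$\boxed{\,M_{\rm th}\ \ge\ \mathcal M\!\left(\mu_U\sqrt{1-2M_d/a}\right)-O(M_d).}\tag{29}$$
By Eq. (11), dark cores smaller than $a$ give equality, up to $O(M_d)+O(a^2/R)$. This argument holds arbitrarily close to threshold.

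For $M_d\ll a$, the largest possible reduction of the threshold mass is thus
$$\Delta M_{\rm th}\simeq\frac{d\mathcal M}{d\ln\mu_c}\,\frac{M_d}{a}.$$
For a slope of $2$–$4\,M_\odot$ and $a=21$ m, this is 140–280 times the dark mass. In comparison, a 2% admixture of 1 GeV fermions lowers the direct Urca onset of the FSU2R EOS from $1.92$ to $1.83\,M_\odot$ [8], which is about 2.5 times the dark mass. Compact cores are far more efficient than such extended ones, and Eq. (29) shows that no distribution does better at leading order.

The same inequality identifies the only stars in which heavy WIMPs can matter. For $m_\chi=50$, 200 and 500 GeV, the kernel can reach radius $a$ only if $\mu_a$ is already within about 1.7%, 0.11% and 0.017% of $\mu_U$, respectively.

## 6 Summary and Conclusions

We have bounded the gravitational effect of DM on NS cooling for general nuclear and dark EOSs. The dark mass needed to open a fast kernel obeys the exact inequality (10), which compact cores saturate. The rest of the star changes only at order $M_d/R$. The cooling time is consequently shortened by at most $1+(M_d/M_*)^3$, and this law is attained up to a factor of about two in our example.

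The trend suggested by earlier simulations, that heavier particles cool the star more efficiently, therefore ends. For standard luminosities the required dark mass has a floor near $10^{-3}M_\odot$. The effect of free fermions falls as $m_\chi^{-6}$ above about 25 GeV.

These results have the following limits.

* The cooling bound uses the isothermal equation (18), so it does not describe early thermal relaxation. We expect finite conductivity to weaken the emission of the kernel, but have not proved this.
* Section 2.2 excludes stars at the maximum mass and stars whose centre lies at a first-order transition. We have not evaluated $K$ for tabulated EOSs.
* The numerical scales depend on the illustrative luminosities of Section 5.1.
* Strong self-interactions change Eq. (17) and hence the limit on the particle mass. The bounds on the total dark mass still apply.
* We have not addressed how a core of $10^{-3}M_\odot$ could form. Ordinary capture supplies far less [13].

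## References

[1] J. M. Lattimer, C. J. Pethick, M. Prakash and P. Haensel, Phys. Rev. Lett. **66**, 2701 (1991).

[2] D. Page and J. H. Applegate, Astrophys. J. Lett. **394**, L17 (1992).

[3] D. G. Yakovlev, A. D. Kaminker, O. Y. Gnedin and P. Haensel, Phys. Rept. **354**, 1 (2001).

[4] D. Page, U. Geppert and F. Weber, Nucl. Phys. A **777**, 497 (2006).

[5] S. A. Bhat and A. Paul, arXiv:1905.12483.

[6] A. Kumar, H. C. Das and S. K. Patra, arXiv:2203.02132.

[7] F. Hajkarim, J. Schaffner-Bielich and L. Tolos, arXiv:2412.04585.

[8] A. Ávila, E. Giangrandi, V. Sagun, O. Ivanytskyi and C. Providência, arXiv:2309.03894.

[9] E. Giangrandi et al., arXiv:2401.03295.

[10] B. X. Zhou, H. C. Das, J. B. Wei, G. F. Burgio, Z. H. Li and H.-J. Schulze, arXiv:2508.09704.

[11] A. Issifu, C. Providência, F. M. da Silva, D. P. Menezes and T. Frederico, arXiv:2607.00888.

[12] S.-C. Leung, M.-C. Chu and L.-M. Lin, arXiv:1205.1909.

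[13] M. I. Gresham and K. M. Zurek, arXiv:1809.08254.

[14] A. Ibarra and H. Shaikh, arXiv:2611.36716.

[15] D. Martin and M. Visser, arXiv:gr-qc/0306038, Corollary 4 and Theorem 10.

[16] J. R. Oppenheimer and G. M. Volkoff, Phys. Rev. **55**, 374 (1939).

[17] G. Narain, J. Schaffner-Bielich and I. N. Mishustin, Phys. Rev. D **74**, 063003 (2006).

[18] E. H. Gudmundsson, C. J. Pethick and R. I. Epstein, Astrophys. J. **272**, 286 (1983).
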